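\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Cc}{\mathcal C}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{Partial sums and balanced polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that all simple polyominoes, in particular the row convex, column convex and tree-like ones, are balanced, and that the ideal of inner minors of a balanced polyomino is prime with a squarefree Gr\"obner basis for every monomial order. One identity for partial sums replaces the plane geometry of the earlier proofs.
\end{abstract}
\maketitle

\section*{Introduction}

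Qureshi \cite{Q} attached to a polyomino $\Pc$ the ideal $I_\Pc$ generated by the $2$-minors of the rectangles contained in $\Pc$; see \cite{NQ} for a survey. Herzog, Qureshi and Shikama \cite{HQS} called $\Pc$ balanced if $I_\Pc$ contains the binomial of every labeling of the vertices whose sums along the maximal edge intervals vanish. They proved that $I_\Pc$ is then a prime ideal all of whose initial ideals are squarefree, and that row convex, column convex and tree-like polyominoes are balanced and simple. Here simple means that there are no holes.

Two proofs that every simple polyomino is balanced followed. Herzog and Saeedi Madani \cite{HM}, who also obtained the converse, show that the border of a simple polyomino is a simple rectilinear polygon and that such polygons have ``good'' corners. The proof of Qureshi, Shibuta and Shikama \cite{QSS} is the shortest one known to us and the closest to ours. They form the intersection graph of the maximal horizontal and vertical edge intervals, show that each cycle of length at least $6$ has a chord, apply a theorem of Ohsugi and Hibi \cite{OH}, and identify the cycles of length $4$ with inner minors. Cycles that cross themselves are treated separately. The others bound a region inside $\Pc$, and the chord comes from a maximal rectangle in this region. Cisto, Navarra and Utano \cite{CNU} extended the result to weakly connected collections of cells.

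We take from \cite{QSS} the graph and the idea of getting a chord from a maximal rectangle, but we never form the region bounded by a curve. Instead we sum a labeling over lower left quadrants. The resulting function on cells can jump only across intervals on which the labeling is not zero. This one fact shows both that the function vanishes outside a simple polyomino, and that \emph{any} maximal rectangle in its support has all four sides on such intervals. So we need no Jordan curve theorem and no analysis of corners or self-crossings, and the cycles of length $4$ need no geometric argument of their own. Neither \cite{OH} nor the count of good leaves in \cite{HQS} is used. The theorems are known; our contribution is this shorter route to them.

Section~\ref{sums} contains the definitions and the partial sum argument. In Section~\ref{circuits} we decompose labelings into circuits and read off the algebraic properties of balanced polyominoes. In Section~\ref{classes} we prove that simple polyominoes are balanced and deduce the main theorem \cite[Theorem 3.1]{HQS}. The proof that simple implies balanced consists of Lemma~\ref{jump}, Proposition~\ref{rectangle}, Lemma~\ref{decompose} and the induction in Theorem~\ref{main}. Results from the literature are used only in Corollary~\ref{algebra}, for dimension, normality and the Cohen--Macaulay property.

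\section{The partial sums of an admissible labeling}
\label{sums}

Order $\ZZ^2$ componentwise. A {\em cell} is an interval $[a,a+(1,1)]$. It has four vertices and four edges, and two cells with a common edge are {\em neighbors}. A set of cells is {\em connected} if any two of its members are joined by a chain of neighbors within the set. A {\em polyomino} $\Pc$ is a finite nonempty connected set of cells. It is {\em simple} if the cells outside $\Pc$ also form a connected set. Since the cells outside a rectangle form a connected set, this is the same as asking, with \cite{HQS}, that each cell outside $\Pc$ can be joined outside $\Pc$ to the exterior of a rectangle containing $\Pc$.

The vertices and edges of $\Pc$ are those of its cells, and $V(\Pc)$ is the set of vertices. Let $K$ be a field and $S=K[x_a: a\in V(\Pc)]$. An interval $[(i,j),(k,l)]$ with $i<k$ and $j<l$ is an {\em inner interval} if all its cells lie in $\Pc$, and its {\em inner minor} is $x_{ij}x_{kl}-x_{il}x_{kj}$. The inner minors generate the ideal $I_\Pc$, and $K[\Pc]=S/I_\Pc$.

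A {\em horizontal edge interval} is a set $\{(i,j),(i+1,j),\ldots,(k,j)\}$ with $i<k$ in which consecutive points form edges of $\Pc$. Vertical edge intervals are defined in the same way. Each vertex of $\Pc$ lies in exactly one maximal horizontal and exactly one maximal vertical edge interval. For brevity we call the maximal edge intervals the {\em lines} of $\Pc$.

A labeling $\alpha\colon V(\Pc)\to\ZZ$ is {\em admissible} if its sum over each line is zero. A line is {\em active} for $\alpha$ if $\alpha$ does not vanish identically on it. Write $\alpha^+$ and $\alpha^-$ for the positive and negative parts of $\alpha$, and put $f_\alpha=x^{\alpha^+}-x^{\alpha^-}$. The binomials $f_\alpha$ with $\alpha$ admissible generate an ideal $J_\Pc$. The inner minors are among them, so $I_\Pc\subset J_\Pc$. The polyomino is {\em balanced} if $I_\Pc=J_\Pc$.

We extend labelings by zero to $\ZZ^2$. For any $\alpha\colon\ZZ^2\to\ZZ$ of finite support, and the cell $C$ with lower left corner $(i,j)$, set
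\[
h_\alpha(C)=h_\alpha(i,j)=\sum_{k\leq i,\ l\leq j}\alpha(k,l).
\]
For the alternating labeling of the corners of a closed rectilinear curve this is, up to sign, the familiar winding number, but we shall not need this interpretation. The values of $h_\alpha$ on the two cells with the common edge $\{(i,j),(i+1,j)\}$ differ by
\begin{equation}
\label{difference}
h_\alpha(i,j)-h_\alpha(i,j-1)=\sum_{k\leq i}\alpha(k,j),
\end{equation}
and the symmetric formula holds for vertical edges.

\begin{Lemma}
\label{jump}
Let $\alpha$ be admissible. If $h_\alpha$ takes different values on two neighboring cells, then their common edge lies in an active line. In particular, it is an edge of $\Pc$.
\end{Lemma}

\begin{proof}
By symmetry let the edge be $\{(i,j),(i+1,j)\}$. A horizontal line that does not contain this edge contributes either all or none of its labels to the sum in (\ref{difference}), so it contributes $0$. As the sum is not zero, some line contains the edge and carries a nonzero label.
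\end{proof}

\begin{Proposition}
\label{rectangle}
Let $\Pc$ be simple and let $\alpha\neq 0$ be admissible. Then $\Pc$ has an inner interval each of whose four sides lies in an active line.
\end{Proposition}

\begin{proof}
By Lemma~\ref{jump}, $h_\alpha$ takes equal values on any two neighbors outside $\Pc$. Since $\Pc$ is simple and $h_\alpha$ is zero far to the left, $h_\alpha$ vanishes outside $\Pc$. It does not vanish everywhere, because $h_\alpha(a)=\alpha(a)$ for a minimal element $a$ of the support of $\alpha$.

Let $R$ be a rectangle of cells on which $h_\alpha$ has no zero, maximal with respect to inclusion. Its cells lie in $\Pc$, so it is an inner interval. No side of $R$ can be pushed outwards. Hence each side contains an edge with $h_\alpha\neq0$ on the inner cell and $h_\alpha=0$ on the outer cell. By Lemma~\ref{jump} this edge lies in an active line. The side is an edge interval containing the edge, so it lies in the same line.
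\end{proof}

The next proposition is needed only for the height of $I_\Pc$ and for the converse in Theorem~\ref{main}; compare \cite[Section 1]{HQS} and the border labelings of \cite{HM}. For a cell $C=[a,a+(1,1)]$, let $\beta_C$ be $1$ at $a$ and $a+(1,1)$, $-1$ at the other two vertices of $C$, and $0$ elsewhere. Then $h_{\beta_C}$ is the indicator function of $C$, so the $\beta_C$ are linearly independent. Those with $C\in\Pc$ are admissible and span a lattice $\Lambda$ of rank $|\Pc|$. The vanishing of $h_\alpha$ outside a simple polyomino reflects the fact, observed in \cite{Q}, that its admissible labelings lie in $\Lambda$.

\begin{Proposition}
\label{lattice}
If $\Pc$ is balanced, then $\Lambda$ is the group of all admissible labelings, and $\Pc$ is simple.
\end{Proposition}

\begin{proof}
Map $S$ to the group algebra of $\ZZ^{V(\Pc)}/\Lambda$ by sending $x^u$ to the class of $u$. The two exponents of an inner minor differ by the sum of the $\beta_C$ over the cells of its interval, so $I_\Pc$ maps to zero. Thus $f_\alpha\in I_\Pc$ implies $\alpha\in\Lambda$, which proves the first claim.

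If $\Pc$ is not simple, the cells outside $\Pc$ have a finite connected component $\Qc$. Let $\alpha=\sum_{C\in\Qc}\beta_C$. Then $h_\alpha$ is the indicator function of $\Qc$, so the sum in (\ref{difference}) is zero whenever $\{(i,j),(i+1,j)\}$ is not an edge of $\Pc$. Subtracting two such sums shows that $\alpha$ vanishes outside $V(\Pc)$ and has sum zero on each horizontal line. By symmetry the same holds for vertical lines. So $\alpha$ is admissible. But $\alpha\notin\Lambda$ by the independence of the $\beta_C$, a contradiction.
\end{proof}

\section{Circuits and primitive binomials}
\label{circuits}

The arguments of this section are the standard ones for toric ideals of bipartite graphs, see \cite{V} and \cite[Section 2]{HQS}. They are short, and we give them in full.

A {\em circuit} of length $r\geq2$ is a sequence $\Cc=(H_1,V_1,\ldots,H_r,V_r)$ of distinct lines, the $H_i$ horizontal and the $V_i$ vertical, such that $H_i$ meets $V_i$ in a vertex $a_i$, and $V_i$ meets $H_{i+1}$ in a vertex $b_i$. Here $H_{r+1}=H_1$. The {\em vertices} $a_1,b_1,\ldots,a_r,b_r$ of $\Cc$ are distinct. Each line of $\Cc$ contains exactly two of them, which are consecutive in this cyclic order, and the other lines contain none. So the labeling $\alpha_\Cc$ which is $1$ at the $a_i$, $-1$ at the $b_i$ and $0$ elsewhere is admissible, and its active lines are the lines of $\Cc$. Its binomial is
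\[
f_\Cc=x_{a_1}\cdots x_{a_r}-x_{b_1}\cdots x_{b_r}.
\]

\begin{Lemma}
\label{decompose}
For every admissible labeling $\alpha$ there are circuits $\Cc_1,\ldots,\Cc_s$, $s\geq 0$, with $\alpha^+=\sum_t\alpha_{\Cc_t}^+$ and $\alpha^-=\sum_t\alpha_{\Cc_t}^-$.
\end{Lemma}

\begin{proof}
Let $\alpha\neq0$. Every active line carries labels of both signs. We may therefore walk from active line to active line, leaving each horizontal line at a positive vertex and each vertical line at a negative vertex. The first repetition of a line closes a circuit $\Cc$ with $\alpha(a_i)>0>\alpha(b_i)$ for all $i$; the length is at least $2$ because two lines share at most one vertex. Now $\alpha-\alpha_\Cc$ is admissible, with positive and negative parts $\alpha^\pm-\alpha_\Cc^\pm$. We conclude by induction on $\sum_a|\alpha(a)|$.
\end{proof}

Take a variable $t_L$ for each line $L$. Let $\varphi$ be the $K$-algebra map on $S$ with $\varphi(x_a)=t_Ht_V$, where $H$ and $V$ are the two lines through $a$. Then $\varphi(x^u)=\varphi(x^v)$ if and only if $u-v$ is admissible. A nonzero binomial $x^u-x^v$ of an ideal is {\em primitive} if the ideal contains no other nonzero binomial $x^{u'}-x^{v'}$ with $u'\leq u$ and $v'\leq v$.

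\begin{Theorem}
\label{groebner}
Let $\Pc$ be any polyomino.
\begin{enumerate}
\item[{\em (a)}] $J_\Pc=\Ker\varphi$, and the binomials $f_\Cc$ of the circuits form a Gr\"obner basis of this ideal for every monomial order.
\item[{\em (b)}] Every primitive binomial of $J_\Pc$ is the binomial of a circuit.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Clearly $f_\Cc\in J_\Pc\subset\Ker\varphi$. Let $x^u$ be the initial monomial of a nonzero $g\in\Ker\varphi$. Its image must cancel, so $g$ has a monomial $x^v<x^u$ with $\alpha=u-v$ admissible. Then $x^{\alpha^+}>x^{\alpha^-}$. Hence at least one of the circuits $\Cc$ of Lemma~\ref{decompose} satisfies $x^{\alpha_\Cc^+}>x^{\alpha_\Cc^-}$, and the initial monomial $x^{\alpha_\Cc^+}$ of $f_\Cc$ divides $x^u$. So the $f_\Cc$ form a Gr\"obner basis of $\Ker\varphi$, and in particular they generate it.

(b) Let $x^u-x^v$ be primitive. Lemma~\ref{decompose}, applied to $u-v$, gives a circuit $\Cc$ with $\alpha_\Cc^+\leq u$ and $\alpha_\Cc^-\leq v$. Therefore $x^u-x^v=f_\Cc$.
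\end{proof}

A {\em cycle} in the sense of \cite{HQS} is a closed sequence of distinct vertices joined alternately by horizontal and vertical edge intervals. Its alternating labeling by $\pm1$ is admissible, because the steps in either direction match the vertices into pairs with opposite signs on a common line. So its binomial lies in $J_\Pc$. The vertices of a circuit form a cycle with at most two vertices on each line. For balanced $\Pc$, these remarks and part (b) give \cite[Theorem 2.1]{HQS}.

\begin{Corollary}
\label{algebra}
Let $\Pc$ be balanced. Then $I_\Pc$ is a prime ideal of height $|\Pc|$, and its initial ideal is squarefree for every monomial order. The ring $K[\Pc]$ is a normal Cohen--Macaulay domain, and $\dim K[\Pc]=|V(\Pc)|-|\Pc|$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{groebner}, $I_\Pc=\Ker\varphi$ is prime and its initial ideals are squarefree. The dimension of an algebra generated by monomials is the rank of their exponent matrix \cite[Lemma 4.2]{St}. For $K[\Pc]\cong\varphi(S)$ the integer kernel of this matrix is the group of admissible labelings, which has rank $|\Pc|$ by Proposition~\ref{lattice}. This gives the dimension and the height. Finally, an algebra generated by monomials of one degree is normal if its toric ideal has a squarefree initial ideal \cite[Proposition 13.15]{St}, and a normal algebra generated by finitely many monomials is Cohen--Macaulay by Hochster's theorem \cite[Theorem 6.3.5]{BH}.
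\end{proof}

\section{Simple polyominoes and classes of balanced polyominoes}
\label{classes}

We now combine Proposition~\ref{rectangle} with the usual splitting of a circuit along a chord.

\begin{Theorem}
\label{main}
The balanced polyominoes are precisely the simple ones.
\end{Theorem}

\begin{proof}
Balanced polyominoes are simple by Proposition~\ref{lattice}. Let $\Pc$ be simple. By Lemma~\ref{decompose} it suffices to show that $f_\Cc\in I_\Pc$ for every circuit $\Cc=(H_1,V_1,\ldots,H_r,V_r)$, and we use induction on $r$. Proposition~\ref{rectangle}, applied to $\alpha_\Cc$, gives an inner interval $R$ whose four sides lie in lines of $\Cc$.

Suppose that all four corners of $R$ are vertices of $\Cc$. The ends of a side of $R$ are then the two vertices of $\Cc$ on that line, so they are consecutive in $\Cc$. Thus $\Cc$ runs once around $R$, and $\pm f_\Cc$ is the inner minor of $R$.

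Otherwise some corner $c\in H_i\cap V_j$ is not a vertex of $\Cc$. After a cyclic shift we have $i=1$, and then $1<j<r$ because $c\neq a_1,b_r$. The circuits
\[
\Cc'=(H_1,V_1,\ldots,H_j,V_j),\qquad
\Cc''=(H_1,V_j,H_{j+1},V_{j+1},\ldots,H_r,V_r)
\]
have lengths $j<r$ and $r-j+1<r$. By induction $f_{\Cc'}$ and $f_{\Cc''}$ lie in $I_\Pc$. Using first one and then the other, we get modulo $I_\Pc$
\[
x_{a_1}\cdots x_{a_r}\equiv x_{b_1}\cdots x_{b_{j-1}}\,x_c\,x_{a_{j+1}}\cdots x_{a_r}\equiv x_{b_1}\cdots x_{b_r}.\qedhere
\]
\end{proof}

The connectedness of $\Pc$ has not been used so far. Hence all the statements above hold for any finite nonempty collection of cells, and they include the theorem of \cite{CNU} on simple weakly connected collections.

It remains to treat the classes of \cite{HQS}. A polyomino is {\em column convex} if, with any two cells of one column, it contains all cells between them; {\em row convex} is defined likewise. A {\em leaf} is a cell with an edge neither of whose ends lies in another cell of the polyomino. A polyomino is {\em tree-like} if every polyomino contained in it has a leaf. We check that these polyominoes are simple in the same way as in \cite{HQS}.

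\begin{Corollary}
\label{special}
Every row convex, column convex or tree-like polyomino $\Pc$ is simple and balanced, and $K[\Pc]$ is a normal Cohen--Macaulay domain.
\end{Corollary}

\begin{proof}
By Theorem~\ref{main} and Corollary~\ref{algebra} we only have to show that $\Pc$ is simple. If $\Pc$ is column convex, a cell outside $\Pc$ cannot have cells of $\Pc$ both above and below it in its column. So it is joined vertically, outside $\Pc$, to the exterior of any rectangle containing $\Pc$. The row convex case is symmetric.

For tree-like $\Pc$ we use induction on $|\Pc|$, the case of one cell being clear. Let $C$ be a leaf and $e$ an edge as in the definition. The five other cells containing an end of $e$ lie outside $\Pc$, form a connected set, and include three neighbors of $C$. The fourth neighbor is then the only one in $\Pc$. So $\Pc\setminus\{C\}$ is a tree-like polyomino, and it is simple by induction. Thus any two cells outside $\Pc$ are joined by a chain outside $\Pc\setminus\{C\}$. Each visit of this chain to $C$ enters and leaves through the five cells, and can be replaced by a detour within them.
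\end{proof}

\end{document}
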